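# On the extreme focusing of solitons, breathers and radiation in long wave models

Claude

*Autonomous unpublished manuscript*

## Abstract

The highest crest and the deepest trough compatible with the conserved spectral data of a localized wave are found for the focusing Gardner and modified Korteweg – de Vries equations. The wave may contain any number of solitons of prescribed polarities, any number of breathers, and dispersive radiation which need not be small. The bounds hold at all points and times, and both are proved to be exact. Solitons ordered by velocity form groups of equal polarity, and only the fastest member of a group can contribute. Every breather contributes its full amplitude. The radiation adds an explicit integral of the reflection coefficient. The known law of linear superposition in the focal point is extended to waves with radiation, and the corresponding exact bound is obtained for the focusing nonlinear Schrödinger equation.

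## Keywords

Gardner equation, modified KdV equation, soliton polarity, breathers, trace formula, rogue waves

## 1. Introduction

An integrable equation preserves the spectral content of a wave, while the height of the wave may change greatly. It is therefore natural to ask how large a wave can be formed from given ingredients.

For synchronized collisions the answer is a linear superposition of amplitudes. This was shown for the nonlinear Schrödinger (NLS) equation in [Sun, 2016], for the modified Korteweg – de Vries (mKdV) equation in [Slunyaev & Pelinovsky, 2016], and for the Gardner equation in [Slunyaev, 2018], which is the starting point of the present study. There a symmetric solution with soliton amplitudes $A_j$ is shown to take the focal value $A_1-A_2+A_3-\dots$, plus the signed amplitudes of the breathers. That formula concerns one point of a special solution without radiation. As its author notes, the global maximum may be larger.

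Global bounds are known for finite-dimensional families. An $N$-soliton solution of the NLS equation never exceeds the sum of the soliton amplitudes, and this value is attained [Girotti et al, 2024, 2025]. Sharp bounds for finite-gap solutions were given for the NLS equation in [Bertola & Tovbis, 2017] and recently for the mKdV equation in [Wright, 2026]. These results do not cover localized waves with a nonzero reflection coefficient. They also depend on the spectrum alone, whereas in long wave models the soliton polarities are additional invariants which strongly restrict the focusing.

We remove both limitations and determine the exact upper and lower limits of a localized wave with given eigenvalues, polarities and radiation spectrum. The estimates rest on a trace formula for the logarithm of a diagonal Green function. This idea, including the control of its argument by the reflection coefficient, comes from the self-adjoint Schrödinger theory [Gesztesy et al, 1995; Gesztesy & Simon, 1996]. Here the problem is not self-adjoint, and the Green function has complex zeros and residues of both signs.

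The spectral data and the main result are described in Sec. 2. The trace formula is given in Sec. 3 and derived in Appendix A. The bounds are proved in Sec. 4. In Sec. 5 the focal value of a symmetric wave is calculated. It is used in Sec. 6 to show that the bounds are exact, with details in Appendices B and C. The NLS equation is treated in Sec. 7.

## 2. The Gardner equation and its spectral data

We consider real solutions, of Schwartz class in $x$, of

$$u_t+12c\,uu_x+6u^2u_x+u_{xxx}=0,\qquad c\ge 0. \tag{1}$$

The value $c=1/2$ gives the Gardner equation in the form used in [Slunyaev, 2018], and $c=0$ gives the mKdV equation. The scattering problem is the Zakharov – Shabat system with potential $c+u$ [Ablowitz et al, 1974; Grimshaw et al, 2010]. In a rotated basis it reads

$$f_x=Uf,\qquad U=z\sigma_1+(c+u)J,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}, \tag{2}$$

where $\sigma_k$ are the Pauli matrices. In the domain $\Omega=\{\operatorname{Re}z>0\}\setminus(0,c]$ put

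$$\mu=\sqrt{z^2-c^2},\quad \operatorname{Re}\mu>0,\qquad \gamma=\frac{\mu}{z+c}.$$

The Jost solutions and the coefficient $a(z)$ are defined by

$$\varphi\sim e^{\mu x}\binom{1}{\gamma}\ \ (x\to-\infty),\qquad \psi\sim e^{-\mu x}\binom{1}{-\gamma}\ \ (x\to+\infty),\qquad \varphi_2\psi_1-\varphi_1\psi_2=2\gamma a. \tag{3}$$

We use the following standard consequences of their Volterra equations. The solutions are analytic in $\Omega$, real for real $z$, and continuous up to the boundary. They are smooth up to the boundary away from $z=0,c$, and smooth in $\mu$ near $z=c$. The functions $e^{-\mu x}\varphi$ and $e^{\mu x}\psi$ have expansions in powers of $1/z$, uniform in $\arg z$ and differentiable in $x$, and $a(\infty)=1$.

Up to symmetry, the continuous spectrum $\Gamma$ consists of two open arcs: the upper side $\Gamma_1$ of $(0,c)$, and $\Gamma_2=\{iy:y>0\}$. On $\Gamma_1$ the matrix $U$ is real and $\gamma$ is imaginary. On $\Gamma_2$ the matrix $U$ is skew-Hermitian and $|\gamma|=1$. Define

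$$\hat f=\bar f,\quad \kappa=1\quad\text{on }\Gamma_1;\qquad \hat f=-\gamma J\bar f,\quad\kappa=-1\quad\text{on }\Gamma_2 .$$

The hat maps solutions of (2) to solutions, and $\hat{\hat f}=\kappa f$. The scattering relation is

$$\varphi=a\hat\psi+b\psi,\qquad |a|^2-\kappa|b|^2=1,\qquad r=b/a. \tag{4}$$

Conservation of $\operatorname{Im}(f_1\bar f_2)$ on $\Gamma_1$ and of $|f|^2$ on $\Gamma_2$ gives

$$|\varphi_1\varphi_2|,\ |\psi_1\psi_2|\ge|\gamma|\quad\text{on }\Gamma_1,\qquad |\psi_1|^2+|\psi_2|^2=2\quad\text{on }\Gamma_2. \tag{5}$$

Let $c>0$. By (5) and the inequality $|a|\ge1$ on $\Gamma_1$,

$$\text{each of }\varphi_1,\varphi_2,\psi_1,\psi_2,\gamma a\text{ is asymptotic to }C\text{ or }C\mu\text{ as }z\to c,\text{ with }C\neq0. \tag{6}$$

In particular, the zeros of these functions do not accumulate at $z=c$.

We call a wave *regular* if the zeros of $a$ in $\Omega$ are simple and $a\ne0$ on the imaginary axis. This is the usual nondegeneracy assumption of the inverse scattering technique, and it is adopted throughout. The zeros $z_j$ are then finite in number. At each of them

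$$\varphi=b_j\psi,\qquad r_j=b_j/a'(z_j).$$

The real zeros $z_1>\dots>z_Q>c$ describe solitons, in descending order of their velocities $4\mu(z_j)^2$. The polarity $s_j$ is the sign of the norming constant, and $A_j$ is the signed amplitude:

$$s_j=\operatorname{sgn}r_j=(-1)^{j-1}\operatorname{sgn}b_j,\qquad A_j=2s_jz_j-2c. \tag{7}$$

The zeros $z_{Q+1},\dots,z_{Q+M}$ in the upper half-plane, together with their conjugates, describe breathers of amplitudes

$$B_m=4\operatorname{Re}z_{Q+m}. \tag{8}$$

For $c=1/2$ these are the familiar values $\pm\sqrt{1+4\mu^2}-1$ and $2\operatorname{Re}\sqrt{1+4\mu^2}$. To the radiation we assign the amplitude

$$R=\frac2\pi\int_0^c\arctan|b(\xi+i0)|\,d\xi+\frac2\pi\int_0^\infty\operatorname{artanh}|b(iy)|\,dy. \tag{9}$$

The two integrands are equal to $\arcsin|r|$ and $\operatorname{arsinh}|r|$ respectively.

Under (1) the function $a$ is constant in time, while $b$ and $b_j$ acquire the factor $\exp(8\mu^3t)$. Hence a solution stays in the *class* $\mathcal C$ of all waves with the same $a(z)$ and the same polarities. Members of a class differ in the positions of the solitons, the positions and phases of the breathers, and the phase of $b$. The numbers $A_j$, $B_m$, $R$ are common to all of them.

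Split the sequence $s_1,\dots,s_Q$ into maximal groups of consecutive equal signs, and call the first (fastest) soliton of each group its *leader*. Let $\Lambda_+$ be the set of leaders, with soliton 1 omitted if it is negative. Let $\Lambda_-$ be the set of leaders, with soliton 1 omitted if it is positive. Equivalently,

$$\Lambda_\pm=\{1\le j\le Q:\ s_j\ne s_{j-1}\},\qquad s_0=\mp1. \tag{10}$$

**Main result.** *Every regular solution of (1) satisfies, for all $x$ and $t$,*

$$-H_-\le u(x,t)\le H_+,\qquad H_\pm=\sum_{j\in\Lambda_\pm}|A_j|+\sum_{m=1}^MB_m+R. \tag{11}$$

*Both bounds are exact in every class of regular waves:*

$$\sup_{u\in\mathcal C}u(0)=H_+,\qquad \inf_{u\in\mathcal C}u(0)=-H_-. \tag{12}$$

Since $H_\pm$ are conserved, the time is omitted below.

## 3. Trace formula for the wave field

Fix $x$ and introduce

$$F_\pm=\frac{\Pi_\pm}{a},\qquad \Pi_+=\varphi_1\psi_1,\qquad \Pi_-=-\frac{\varphi_2\psi_2}{\gamma^2}. \tag{13}$$

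The ratio $m=f_2/f_1$ obeys $m_x=(z-c-u)-(z+c+u)m^2$. Hence both $m_\varphi$ and $-m_\psi$ equal $1-(c+u)/z+O(z^{-2})$. Since $F_+=2\gamma/(m_\varphi-m_\psi)$ and $F_-=-m_\varphi m_\psi F_+/\gamma^2$, we obtain

$$F_\pm=1\pm\frac{u(x)}{z}+O(z^{-2}). \tag{14}$$

On $\Gamma_1$ relation (4) gives

$$F_+=|\psi_1|^2\left(1+r\frac{\psi_1}{\bar\psi_1}\right),\qquad F_-=\frac{|\psi_2|^2}{|\gamma|^2}\left(1+r\frac{\psi_2}{\bar\psi_2}\right).$$

As $|r|<1$ there, these functions do not vanish, and their principal arguments satisfy

$$|\operatorname{Arg}F_\pm|\le\arcsin|r|=\arctan|b|\quad\text{on }\Gamma_1. \tag{15}$$

On $\Gamma_2$ write $|\psi_{1,2}|^2=1\pm\cos\theta$ with $0\le\theta\le\pi$. Then (4) yields

$$|\Pi_\pm|\le|a|\sin\theta+|b|(1\pm\cos\theta)\le1+|b|,$$

because $|a|^2+|b|^2=1$. Therefore

$$\ln|F_\pm|\le\ln\frac{1+|b|}{|a|}=\operatorname{artanh}|b|\quad\text{on }\Gamma_2. \tag{16}$$

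Thus conserved quantities control the argument of $F_\pm$ on one part of the spectrum and its modulus on the other. These are exactly the boundary values which enter the trace formula derived in Appendix A:

$$\pm u(x)=I_\pm-\frac2\pi\int_0^c\operatorname{Arg}F_\pm(\xi+i0)\,d\xi+2\sum_j\operatorname{Re}z_j-2\sum_\nu\operatorname{Re}\nu-2c\,l_\pm. \tag{17}$$

Here $z_j$ runs over all zeros of $a$, and $\nu$ over all zeros of $\Pi_\pm$ in $\Omega$, with multiplicity. The first term satisfies

$$I_\pm\le\frac2\pi\int_0^\infty\ln|F_\pm(iy)|\,dy, \tag{18}$$

with equality if $F_\pm$ has no zeros on the imaginary axis.

The last term of (17) is absent for $c=0$. For $c>0$, let $F_\pm\sim C\mu^{d_\pm}$ at $z=c$, and let $Z_\pm$ be the number of real zeros $\nu$. Then $l_\pm$ is an integer such that

$$|l_\pm-d_\pm/2|\le 1/2,\qquad Z_\pm+l_\pm\equiv Q\pmod 2. \tag{19}$$

By (6), $d_+\ge0$ and $d_-\ge-2$. Consequently

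$$l_+\ge0,\qquad l_-\ge-1. \tag{20}$$

## 4. Restrictions imposed by the soliton polarities

Each zero $\nu$ lowers the right-hand side of (17). We show that neighbouring solitons of equal polarity force such a zero to exist.

At a real eigenvalue $\Pi_+=b_j\psi_1^2$ and $\Pi_-=-b_j\psi_2^2/\gamma^2$. By (7),

$$\pm(-1)^{j-1}s_j\,\Pi_\pm(z_j)\ge0.$$

This also holds for $j=0$ if we put $z_0=+\infty$ and $s_0=\mp1$, since $\Pi_\pm(\infty)=1$. If $j\notin\Lambda_\pm$, then $s_j=s_{j-1}$, so $\Pi_\pm$ has a zero in $[z_j,z_{j-1}]$.

These zeros can be chosen distinct when counted with multiplicity. Indeed, if $\Pi_\pm(z_j)=0$, then both of its factors vanish, because $\varphi=b_j\psi$. Such a zero is at least double and can serve both adjacent intervals.

Let $c>0$ and $K=|\Lambda_\pm|$. We have selected $Q-K$ real zeros. The other real zeros exceed $c$, and the nonreal zeros have positive real parts. Hence

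$$2\sum_{j=1}^Qz_j-2\sum_\nu\operatorname{Re}\nu-2cl_\pm\le2\sum_{j\in\Lambda_\pm}z_j-2c\,e_\pm,\qquad e_\pm=Z_\pm-(Q-K)+l_\pm. \tag{21}$$

By (19) and (20), $e_\pm\equiv K\pmod2$, $e_+\ge0$ and $e_-\ge-1$. Thus $e_\pm\ge0$ for even $K$, and $e_\pm\ge\pm1$ for odd $K$.

The polarities within $\Lambda_\pm$ alternate, starting from $\pm1$. Their sum is $0$ for even $K$ and $\pm1$ for odd $K$. Therefore the right-hand side of (21) does not exceed

$$\sum_{j\in\Lambda_\pm}(2z_j-2cs_j)=\sum_{j\in\Lambda_\pm}|A_j|.$$

For $c=0$ the same estimate follows by discarding all zeros except the selected ones.

The nonreal eigenvalues contribute $\sum B_m$ to (17). By (15), (16) and (18), the first two terms of (17) together do not exceed $R$. This proves (11).

## 5. Focal point of a wave with radiation

Let $u(x)$ be even. Then $\varphi(x)=\sigma_3\psi(-x)$, and at $x=0$

$$a=-\frac{\psi_1\psi_2}{\gamma},\qquad \Pi_+=\psi_1^2,\qquad F_+=-\gamma\frac{\psi_1}{\psi_2}. \tag{22}$$

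We now evaluate each term of (17).

On $\Gamma_2$ the vectors $\psi$ and $\hat\psi$ are orthogonal, so $b=(|\psi_1|^2-|\psi_2|^2)/2$. Thus $b$ is real and $\ln|F_+|=\operatorname{artanh}b$. Regularity and (22) exclude zeros of $F_+$ on the imaginary axis, so (18) is an equality.

On $\Gamma_1$, Wronskians with $\bar\psi$ give

$$\psi_1\bar\psi_2-\bar\psi_1\psi_2=2\gamma,\qquad \psi_1\bar\psi_2+\bar\psi_1\psi_2=2\gamma b.$$

Thus $b$ is imaginary, $F_+=|\gamma|^2(1+b)/|\psi_2|^2$, and $-\operatorname{Arg}F_+=\arctan(ib)$.

At an eigenvalue $\sigma_3\psi=b_j\psi$. Hence either $b_j=1$ and $\psi_2=0$, or $b_j=-1$ and $\psi_1=0$. The zeros $\nu$ are precisely the eigenvalues with $b_j=-1$, each taken twice. The two sums in (17) combine into $2\sum b_j\operatorname{Re}z_j$.

Finally, for $c>0$, (6) and (22) give $d_+\in\{0,1,2\}$, so $l_+\in\{0,1\}$. As $Z_+$ is even, $l_+=0$ for even $Q$ and $l_+=1$ for odd $Q$. Using (7), we obtain

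$$u(0)=\sum_{j=1}^Q(-1)^{j-1}A_j+\sum_{m=1}^Mb_{Q+m}B_m+\frac2\pi\int_0^c\arctan\big(ib(\xi+i0)\big)\,d\xi+\frac2\pi\int_0^\infty\operatorname{artanh}b(iy)\,dy, \tag{23}$$

where $b_{Q+m}=\pm1$. For $b\equiv0$ this is the focal formula of [Slunyaev, 2018]. The superposition therefore remains linear for every even regular wave, and the radiation enters as one more summand.

As a check, take $c=0$ and $u=A\operatorname{sech}x$, where $A=Q+\delta>0$ and $|\delta|<1/2$. The scattering data are [Satsuma & Yajima, 1974]

$$z_j=A-j+\tfrac12,\qquad b_j=(-1)^{j-1},\qquad b(iy)=\frac{\sin\pi A}{\cosh\pi y}.$$

The first sum in (23) equals $Q$ for even $Q$ and $Q+2\delta$ for odd $Q$. The last term equals $(-1)^Q\delta$, as differentiation in $\delta$ shows. The total is $A$, as it should be.

All the solitons in this example are positive, and $R=|\delta|$. For $Q\ge1$ the mKdV evolution of this pulse therefore obeys $-|\delta|\le u\le2A-1+|\delta|$ at all times.

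## 6. Optimal focusing within a given class

To prove (12), we synchronize the solitons from $\Lambda_\pm$, all the breathers and almost all the radiation. Everything else is moved far away. The following statement, proved in Appendix B, provides the required waves.

**Dressing statement.** *Let $u^0$ be a regular wave with coefficients $a^0,r^0$. Take a function $r$ with $r-r^0\in C_c^\infty(\Gamma)$. Take finitely many distinct points $z_j\in\Omega$ and constants $r_j\neq0$, the set of pairs $(z_j,r_j)$ being invariant under conjugation. Assume one of the following:*

*(a) $u^0=0$, and $|r|<1$ on $\Gamma_1$;*

*(b) $|r|=|r^0|$, and the $z_j$ are the eigenvalues of $u^0$.*

*Then there is a regular wave with the data $r,z_j,r_j$. In case (b) it has $a=a^0$. In case (a) it has*

$$a=\prod_j\frac{\mu-\mu_j}{\mu+\bar\mu_j}\,\exp\left(-\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln(1-\kappa|r|^2)}{\mu-ik}\,dk\right), \tag{24}$$

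*where $\mu_j=\mu(z_j)$ and the logarithm is evaluated at the point of $\Gamma$ with $\mu=i|k|$. In case (a) the wave is even if $b=ar$ is imaginary on $\Gamma_1$ and real on $\Gamma_2$, and all $b_j=r_ja'(z_j)$ belong to $\{1,-1\}$.*

Fix $u^0\in\mathcal C$ and one of the signs $\pm$. Choose $\chi\in C_c^\infty(\Gamma)$ with $0\le\chi<1$, supported where $r^0\ne0$. Retain only the real eigenvalues with $j\in\Lambda_\pm$, together with all the nonreal ones. Let $a^*$ be given by (24) for these eigenvalues and the modulus $\chi|r^0|$. The star is a label here and does not denote conjugation. Put

$$r^*=\pm\chi|r^0|\frac{|a^*|}{a^*}\times\begin{cases}-i&\text{on }\Gamma_1,\\ 1&\text{on }\Gamma_2,\end{cases}\qquad r_j^*=\frac{\pm1}{(a^*)'(z_j)}. \tag{25}$$

Case (a) gives an even wave $u^*$. By (7) its polarities alternate, starting from $\pm1$, so they agree with the polarities of the retained solitons in $u^0$. Formula (23) yields

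$$\pm u^*(0)=\sum_{j\in\Lambda_\pm}|A_j|+\sum_mB_m+R^*, \tag{26}$$

where $R^*$ is the amplitude (9) for the modulus $\chi|r^0|$.

In general $u^*$ does not belong to $\mathcal C$. To restore the missing data, consider the translated wave $u^0(x+L)$. Its data are $r^0\omega$ and $r^0_j\omega(z_j)$, where $\omega=e^{-2\mu L}$. Let $\lambda=r^*/r^0$, extended by zero, so that $|\lambda|=\chi$. Define

$$r^L=r^0\,\frac{\omega+\lambda}{1+\bar\lambda\omega},\qquad r_j^L=\begin{cases}r_j^*&\text{for the retained eigenvalues},\\ r_j^0\,\omega(z_j)&\text{for the others.}\end{cases} \tag{27}$$

Since $|\omega|=1$ on $\Gamma$, the fraction has modulus one, and $|r^L|=|r^0|$ exactly. The difference $r^L-r^0\omega$ is smooth and compactly supported, and all the polarities are unchanged. Case (b), applied to $u^0(x+L)$, gives a wave $u^L\in\mathcal C$. It is shown in Appendix C that

$$u^L(0)\to u^*(0)\quad\text{as }L\to+\infty. \tag{28}$$

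Now let $\chi\to1$ pointwise on the set where $r^0\neq0$. Then $R^*\to R$ by dominated convergence, and (26), (28) and (11) prove (12).

We note three consequences for pure multisoliton solutions. They hold for arbitrary positions of the solitons.

- If all the solitons are positive, then $0\le u\le A_1$ everywhere. If all are negative, then $A_1\le u\le0$.
- If the polarities alternate and $A_1>0$, the symmetric collision gives the global maximum $\sum_j|A_j|$. Other positions of the same solitons give troughs with depths arbitrarily close to $\sum_{j\ge2}|A_j|$.
- For other sequences the symmetric collision may be far from optimal. For the polarities $(+,+,-,-)$ its focal value is $2(z_1-z_2)-2(z_3-z_4)$, which is small when the velocities are close. The exact limits are $H_+=A_1+|A_3|$ and $H_-=|A_3|$.

## 7. The nonlinear Schrödinger equation

The same argument applies to Schwartz solutions of $iv_t+\frac12v_{xx}+|v|^2v=0$. Now

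$$U=z\sigma_1+(\operatorname{Re}v)J-i(\operatorname{Im}v)\sigma_3,\qquad \mu=z,\qquad \gamma=1,$$

and $\Gamma=\Gamma_2$ is the whole imaginary axis. The amplitude of the $j$-th soliton is $2\operatorname{Re}z_j$. *For a regular wave*

$$|v(x,t)|\le2\sum_j\operatorname{Re}z_j+\frac1\pi\int_{-\infty}^\infty\operatorname{arsinh}|r(iy)|\,dy, \tag{29}$$

*and the right-hand side is the exact supremum over the waves with the same $a(z)$.*

To see this, note that $m_\varphi$ and $m_\psi$ acquire the same extra term $i\operatorname{Im}v/z$, so $F_+=1+\operatorname{Re}v/z+O(z^{-2})$. Estimate (16) is unchanged. In Appendix A we replace $\frac2\pi\int_0^\infty$ by $\frac1\pi\int_{-\infty}^\infty$. The argument principle then gives $I'(\xi)=-2n(\xi)$ directly, and (17) holds for $\operatorname{Re}v$ with $c=0$. Discarding the zeros $\nu$ bounds $\operatorname{Re}v$. A constant phase factor in $v$ does not change $a$, and (29) follows.

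For exactness we retain all the eigenvalues and take the upper sign in (25). In Appendices B and C the symmetry $z\to\bar z$ is dropped, and the left half-plane is reached through $S(-\bar z)=-S(z)^\dagger$ and $Y(-\bar z)=J\overline{Y(z)}J^{-1}$. The logarithm in (24) is evaluated at $z=ik$. The coefficient $Y_1$ is then traceless and Hermitian, so $[Y_1,\sigma_1]$ is a real combination of $J$ and $i\sigma_3$, as required. The mirror image of $v(x)$ is $\bar v(-x)$, and (22) holds for waves equal to their mirror images. The other steps are unchanged.

## 8. Conclusions

Relations (11) and (12) solve the problem of optimal focusing for regular localized waves of the Gardner and mKdV equations. The extreme values are sums of partial amplitudes. Breathers and radiation contribute to both crests and troughs, whereas a soliton contributes only if it leads a group of equal polarity. Thus a long soliton train can be amplified many times only if its polarity changes many times along the velocity axis.

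The proofs use only the scattering problem. They therefore apply to any evolution which preserves $a(z)$ and the polarities, including the higher equations of the same hierarchy.

Exactness refers to a class of waves, and an individual solution need not approach $H_\pm$ in the course of its evolution. Multiple eigenvalues, zeros of $a$ on the continuous spectrum, algebraically decaying waves and NLS waves on a condensate have not been considered.

## Appendix A. Derivation of the trace formula

We omit the subscript $\pm$ and put

$$I(\xi)=\frac2\pi\int_0^\infty\ln|F(\xi+iy)|\,dy,\qquad\xi>0.$$

By (14) the integral converges, and $I(\xi)=\pm u(x)+O(1/\xi)$ as $\xi\to\infty$.

The zeros of $\Pi$ cannot accumulate at infinity or on $\Gamma_1$, nor, for $c>0$, at $z=c$. Hence only finitely many lie to the right of any line $\operatorname{Re}z=\xi>0$. Let $n(\xi)$ be their number minus the number of zeros of $a$ in the same region. Logarithmic singularities are integrable, so $I$ is continuous for $\xi>0$.

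Suppose the line avoids all these zeros and the point $c$. The Cauchy – Riemann equations give

$$I'(\xi)=\frac2\pi\int_0^\infty\partial_y\arg F\,dy=-\frac2\pi\,\alpha(\xi), \tag{A.1}$$

where $\alpha(\xi)$ is the argument of $F(\xi+i0)$, continued down the line from the value $0$ at $\xi+i\infty$. Differentiation under the integral is allowed because $F'/F=O(z^{-2})$ near the line, by (14) and the Cauchy estimates.

Compare this with the continuation of the argument from $+\infty$ along the upper side of the real axis. On that path a real zero adds $\pi$, a real pole adds $-\pi$, and the point $c$ adds $\pi d/2$. Along $\Gamma_1$ the argument changes in the same way as $\operatorname{Arg}F$, by (15).

By the argument principle, $\alpha$ exceeds the result of this second continuation by $2\pi$ times the number of zeros minus poles in $\{\operatorname{Re}z>\xi,\ \operatorname{Im}z>0\}$. Nonreal zeros and poles come in conjugate pairs. Therefore

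$$\alpha(\xi)=\begin{cases}\pi n(\xi),&\xi>c,\\ \pi n(\xi)+\pi l+\operatorname{Arg}F(\xi+i0),&\xi<c,\end{cases}\qquad l=\frac d2-\frac1\pi\lim_{\xi\uparrow c}\operatorname{Arg}F(\xi+i0). \tag{A.2}$$

For $\xi<c$ the difference $\alpha-\operatorname{Arg}F$ is a multiple of $2\pi$, and $n(\xi)\equiv Z-Q\pmod2$. Together with $|\operatorname{Arg}F|\le\pi/2$, this shows that $l$ is an integer satisfying (19).

Integrating (A.1) from a small $\varepsilon>0$ to infinity gives

$$\pm u=I(\varepsilon)-\frac2\pi\int_\varepsilon^c\operatorname{Arg}F\,d\xi+2\sum_j(\operatorname{Re}z_j-\varepsilon)-2\sum_{\operatorname{Re}\nu>\varepsilon}(\operatorname{Re}\nu-\varepsilon)-2l(c-\varepsilon). \tag{A.3}$$

For $c=0$ the second and the last terms are absent.

Regularity and (14) imply $\ln|F(\varepsilon+iy)|\le C/(1+y^2)$ for all small $\varepsilon$. By Fatou's lemma, $\limsup_{\varepsilon\to0} I(\varepsilon)$ does not exceed the right-hand side of (18). The sum over $\nu$ is monotone in $\varepsilon$, so (A.3) shows that both this sum and $I(\varepsilon)$ have finite limits. This gives (17) and (18). If $F$ has no zeros on the imaginary axis, the same majorant bounds $\big|\ln|F|\big|$, and (18) becomes an equality.

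## Appendix B. Dressing of a regular wave

We use the $\bar\partial$ form of the dressing method [Zakharov & Manakov, 1985], nonanalytic extensions of the data as in [McLaughlin & Miller, 2006], and a vanishing argument of the type given in [Zhou, 1989].

**The linear problem.** A function from $C_c^\infty(\Gamma)$ has a smooth *almost analytic* extension $g$ to the closed first quadrant. It is supported in an arbitrarily thin neighbourhood of the original support, and $\bar\partial g$ vanishes on $\Gamma$ to infinite order. In this neighbourhood $\operatorname{Re}\mu$ is comparable to the distance from $\Gamma$, so

$$|\bar\partial g|\le C_n(\operatorname{Re}\mu)^n\quad\text{for all }n. \tag{B.1}$$

Let $g$ be such an extension of $r-r^0$, continued by $g(\bar z)=\overline{g(z)}$. Let $\eta$ be a real cutoff with small support, equal to one near zero. In case (a) put $r_j^0=0$. Define in $\Omega$

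$$h=g+\sum_j\frac{(r_j-r_j^0)\,\eta(|z-z_j|)}{z-z_j},\qquad P=\frac{\psi^0(\psi^0)^TJ}{2\gamma},\qquad S=hP, \tag{B.2}$$

and set $S(-z)=JS(z)J^{-1}=-S(z)^T$. Then

$$S^2=0,\qquad S(-\bar z)=-S(z)^\dagger,\qquad S_x=[U^0,S].$$

Let $T=\bar\partial S$ in $\pm\Omega$ away from the poles, and $T=0$ elsewhere. This matrix is continuous and compactly supported in $z$, and smooth in $x$. It satisfies $TS=0$ and $T_x=[U^0,T]$.

Denote the unit matrix by $E$. We seek a matrix $Y$, continuous on the Riemann sphere, with $Y(\infty)=E$, such that $D=Y(E+S)$ is analytic in $\pm\Omega$ away from $\pm z_j$. Equivalently, $\bar\partial Y=-YT$, or

$$Y(z)=E+\frac1\pi\iint\frac{Y(z')T(z')}{z'-z}\,d^2z'. \tag{B.3}$$

**Solvability.** The integral operator in (B.3) is compact on continuous functions. It suffices to show that a solution $Y=O(1/z)$ of the homogeneous equation is zero. For such a solution the matrix

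$$D(z)D(-\bar z)^\dagger=Y(z)(E+S)(E-S)Y(-\bar z)^\dagger=Y(z)Y(-\bar z)^\dagger$$

is continuous everywhere and analytic off the axes and finitely many points. Hence it is entire, and it is zero by Liouville's theorem. Thus $YY^\dagger=0$ on the imaginary axis. Since $Y$ is analytic near infinity, it vanishes there. Analytic continuation gives $D=0$ in $\pm\Omega$, so $Y=0$.

Equation (B.3) therefore has a unique solution, which is smooth in $x$. Uniqueness gives $Y(\bar z)=\overline{Y(z)}$ and $Y(-z)=JY(z)J^{-1}$. The function $\det Y=\det D$ is entire and hence equals one.

**The new potential.** Write $Y=E+Y_1/z+\dots$ at infinity. By the symmetries, $Y_1$ is a real combination of $\sigma_1$ and $\sigma_3$. Hence $U=U^0+[Y_1,\sigma_1]$ has the form (2) with the real potential

$$u=u^0+2(Y_1)_{11},\qquad Y_1=-\frac1\pi\iint YT\,d^2z. \tag{B.4}$$

The matrix $Y_x+YU^0-UY$ solves the same $\bar\partial$ equation and is $O(1/z)$, so it vanishes. Thus $Y$ maps solutions of (2) for $u^0$ to solutions for $u$.

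For $x\ge0$ we have $|\partial_x^kP|\le C_ke^{-2x\operatorname{Re}\mu}$ on the support of $h$. By (B.1), $\sup_z|\partial_x^kT|=O(x^{-n})$ for all $k$ and $n$. The Neumann series for (B.3) then shows that $Y-E$ and $u-u^0$ decay rapidly, with all $x$-derivatives, as $x\to+\infty$.

**Scattering relations.** Take $a$ as in the dressing statement, and put $b=ar$ and $b_j=r_ja'(z_j)$. In both cases $|a|^2-\kappa|b|^2=1$. Define $\varphi$ and $\psi$ as follows:

$$\Phi\equiv\left(\frac\varphi a,\ \psi\right)=D\Phi^0=Y\Phi^0G(h),\qquad \Phi^0=\left(\frac{\varphi^0}{a^0},\ \psi^0\right),\qquad G(h)=\begin{pmatrix}1&0\\h&1\end{pmatrix}. \tag{B.5}$$

They solve (2) with the potential $u$. They are real for real $z\in\Omega$, continuous up to $\Gamma$, and have the following properties.

(i) $\varphi=a\hat\psi+b\psi$ on $\Gamma$.

(ii) $\varphi$ and $\psi$ are analytic in $\Omega$, and $\varphi=b_j\psi$ at $z_j$.

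(iii) In the first quadrant, $\Phi(\Phi^0)^{-1}$ has finite limits at $0$ and $c$, and tends to $E$ at infinity.

For (i), note that on $\Gamma$ formula (B.5) reads

$$(\varphi/a-r\psi,\ \psi)=Y(\hat\psi^0,\ \psi^0).$$

Given the symmetries of $Y$, its continuity across $\Gamma_1$ means $Y=\bar Y$, and across $\Gamma_2$ it means $Y=J\bar YJ^{-1}$. In both cases this says that $Y$ commutes with the hat, which is equivalent to (i).

For (ii), near $z_j$ we have

$$\Phi\,G\!\left(\frac{-r_j}{z-z_j}\right)=Y\,\Phi^0G\!\left(\frac{-r^0_j}{z-z_j}\right).$$

The factor following $Y$ is analytic and invertible. So the regularity of $Y$ at $z_j$ is equivalent to (ii) at that point. Property (iii) expresses the continuity of $Y$ at the remaining points.

These steps are reversible. Any pair with the listed properties yields a solution of (B.3), and such a pair is therefore unique.

**Behaviour at $x\to-\infty$.** Relation (i) and its image under the hat give $\psi=\kappa a\hat\varphi-\kappa\bar b\varphi$. Also $\widehat{\sigma_3f}=\kappa\sigma_3\hat f$. Hence the mirror pair

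$$\varphi^\#(x)=\sigma_3\psi(-x),\qquad \psi^\#(x)=\sigma_3\varphi(-x),$$

which solves (2) with the potential $u(-x)$, satisfies (i) and (ii) with

$$a^\#=a,\qquad b^\#=-\kappa\bar b,\qquad b_j^\#=1/b_j. \tag{B.6}$$

The data of $u^0(-x)$ follow from those of $u^0$ by the same rule. Thus the mirror data satisfy the hypotheses of the dressing statement relative to $u^0(-x)$.

The matrix in (iii) for the mirror pair is $\sigma_3DV\sigma_3$, evaluated at $-x$, where $V=\Phi^0(a/a^0)^{\sigma_3}(\Phi^0)^{-1}$. In case (b), $V=E$. In case (a),

$$V=\frac12\begin{pmatrix}a+a^{-1}&(a-a^{-1})/\gamma\\ \gamma(a-a^{-1})&a+a^{-1}\end{pmatrix}.$$

The function (24) is analytic in $\mu$ near $\mu=0$ and equals $\pm1$ at that point. So $V$ has finite limits at $c$ and $0$, and it tends to $E$ at infinity. Thus (iii) holds too.

By uniqueness, the mirror pair is the one produced by dressing $u^0(-x)$ with the data (B.6). The decay already proved at $+\infty$ therefore applies to $u(-x)$, and $u$ is a Schwartz function. Since $Y\to E$ in both constructions, $\psi$ and $\varphi$ have the Jost asymptotics (3). The equality $\det\Phi=-2\gamma$, together with (i) and (ii), shows that $u$ has the prescribed scattering data. In particular, $u$ is regular.

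Finally, under the symmetry conditions in case (a), the data (B.6) coincide with the original data. Uniqueness then gives $u(-x)=u(x)$.

## Appendix C. Derivation of the limit (28)

On $\Gamma$ formula (27) gives

$$r^L-r^0\omega=\frac{g_0-g_1\omega^2}{1+g_2\omega},\qquad g_0=r^*,\quad g_1=r^0\bar\lambda,\quad g_2=\bar\lambda. \tag{C.1}$$

Extend $g_0,g_1,g_2$ almost analytically, independently of $L$. Choose the supports thin enough that $\sup|g_2|<1$. Since $\omega$ is analytic and $|\omega|\le1$, the fraction in (C.1) is an admissible extension $g^L$. We use it in (B.2) to construct $u^L$, and we use $g_0$ to construct $u^*$. Their difference is

$$g^L-g_0=-\omega\,\frac{g_0g_2+g_1\omega}{1+g_2\omega}.$$

The operator $\bar\partial$ does not act on $\omega$. By (B.1),

$$|\bar\partial g^L-\bar\partial g_0|\le C|\omega|\sum_{k=0}^2|\bar\partial g_k|\le C'(\operatorname{Re}\mu)\,e^{-2L\operatorname{Re}\mu}\le\frac{C'}{L}. \tag{C.2}$$

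For $u^L$, the pole terms in (B.2) have the coefficients $r_j^*-r_j^0\omega(z_j)$ at the retained eigenvalues and zero at the others. They converge to the coefficients used for $u^*$.

At $x=0$ the right Jost solution of the translated wave is $e^{\mu L}\psi^0(L)$. It tends to $(1,-\gamma)^T$ uniformly on a fixed compact set containing the supports of all the functions $h$. Hence $P$ tends uniformly there to its value for the zero potential.

It follows that $T^L\to T^*$ uniformly in $z$ at $x=0$, with supports in a fixed compact set. The integral operators in (B.3) converge in norm, and the limiting equation is uniquely solvable. Therefore $Y^L\to Y^*$ uniformly, and by (B.4)

$$u^L(0)=u^0(L)+2(Y_1^L)_{11}\to2(Y_1^*)_{11}=u^*(0).$$
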